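\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Stay}{\mathcal{S}}
\newcommand{\knock}{\texttt{Knockout}}

\title{A Simple Proof of Space Bounds for Learning with Experts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aamand, Chen, Nguyen and Silwal showed that space $\tilde O(n^\delta)$ suffices for regret
$\tilde O(n^2T^{1/(1+\delta)})$ when learning from $n$ experts over $T$ days. We give a short proof of this
theorem that uses only the inequalities of Markov and Hoeffding. A knockout tournament among random experts
removes a $1/O(\log^2T)$ fraction of the regret of any given algorithm, up to a small additive error, and we
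repeat this step. The result is regret $O(\sqrt{nT}\log^4T)$ in $O(\log^4T)$ words, so the argument also
recovers the stronger bound of Peng and Rubinstein.
\end{abstract}

\section{Introduction}

How much must a learner remember in order to compete with the best of $n$ experts? Over $T$ days, the
multiplicative weights update (MWU) algorithm has regret $O(\sqrt{T\log n})$, but it stores a number for every
expert \cite{AHK12}. Srinivas, Woodruff, Xu and Zhou \cite{SWXZ22} asked what can be done with less. Peng and
Zhang \cite{PZ23} gave the first algorithm with sublinear space and sublinear regret on arbitrary loss sequences.
Their tradeoff was improved by Aamand, Chen, Nguyen and Silwal \cite{ACNS23} and, concurrently, by Peng and
Rubinstein \cite{PR23}, whose bound is optimal up to logarithmic factors.

These algorithms maintain a pool of experts that is rich enough to compete with the best expert, and run MWU or
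one of its relatives over the pool at several time scales. Most of the work goes into keeping the pool small and
coordinating the scales. We show that this work can be avoided by asking less of the pool. It only has to recover
a small \emph{fraction} of the regret of some other algorithm, and for that a knockout tournament is enough.

\subsection{Our Results}

An oblivious adversary fixes losses $\ell_1,\dots,\ell_T\in[0,1]^n$. An algorithm that plays the experts
$a_1,\dots,a_T\in[n]$ has regret $\sum_t\ell_t(a_t)-\min_e\sum_t\ell_t(e)$; Section~\ref{sec:prelim} specifies
the model. We give a new proof of the main theorem of \cite{ACNS23}.

\begin{theorem}[\cite{ACNS23}]\label{thm:main}
Let $\delta\in(0,1)$ and $T=n^{O(1)}$. In space $\tilde O(n^\delta)$, one can guarantee regret
$\tilde O(n^2T^{\frac1{1+\delta}})$ with probability $1-1/\mathrm{poly}(T)$.
\end{theorem}

The proof does not use $\delta$ or the relation between $n$ and $T$, and it gives the following stronger
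statement.

\begin{theorem}\label{thm:strong}
For all $n,T\ge2$, there is an algorithm that always uses $O(\log^4T)$ words of space and has regret
$O(\sqrt{nT}\log^4T)$ with probability $1-T^{-\Omega(\log T)}$.
\end{theorem}

Regret $\tilde O(\sqrt{nT})$ in polylogarithmic space is due to \cite{PR23}. Our contribution is the algorithm
and its analysis.

\section{Technical Overview}\label{sec:overview}

\subsection{The earlier approach}

The algorithms of \cite{PZ23,ACNS23,PR23} add random experts to a pool and evict those that the rest of the pool
makes redundant. Their analyses rest on a question introduced in \cite{PZ23}: if the best expert $e^*$ were
sampled now, would it stay until the end? If not, then the pool is already competitive with $e^*$ for a while.
If the answer is often yes, then $e^*$ is soon sampled and kept.

The difficulty is that inserting $e^*$ may change the rest of the execution. In \cite{PZ23,ACNS23} this is
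handled by letting only older experts evict younger ones, and the pool has polynomial size. In \cite{PR23} it is
handled by a randomized pruning procedure that is insensitive to any one insertion.

\subsection{A knockout tournament}

Take any algorithm $\A$, and let $R$ be its regret. We sample random experts at random times and track the
\emph{lead} of each one over $\A$ since its arrival. An expert is evicted as soon as its lead is negative. At the
end of each dyadic block of days $I$, among the remaining experts that arrived in $I$ we keep only the one with
the largest lead. Call this lead $v(I)$.

\paragraph{Memory}
The past is a union of $O(\log T)$ dyadic blocks, each with at most one survivor.

\paragraph{Regret}
In a knockout tournament, the opponents of a player come from other parts of the bracket, so they do not depend
on who that player is. This removes the difficulty above. If an inserted copy of $e^*$ would lose at $I$, then
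its lead is at most the value $v(I)$ of the \emph{actual} execution. And since there is only one overall winner,
few insertions of $e^*$ would win, in expectation. These two facts give $\sum_Iv(I)\ge R-O(\sqrt{nT})$ with
probability at least $1/2$.

Following a sampled expert from its arrival costs at most $1$ relative to $\A$, because it is evicted once it
falls behind. We can therefore choose whom to follow at random, without any weights, and collect a
$1/O(\log^2T)$ fraction of $\sum_Iv(I)$.

\subsection{Bootstrapping}

The new algorithm has regret roughly $(1-1/O(\log^2T))R$. Applying the construction $O(\log^3T)$ times, starting
from a trivial algorithm, leaves only the additive errors.

\section{Related Works}\label{sec:related}

\paragraph{Comparison with \cite{ACNS23} and \cite{PR23}}
The proof in \cite{ACNS23} uses a hierarchy of pools with forwarding between them, MWU within and across the
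levels, a recursive partition of the days, and a separate width reduction for large $T$. The result of \cite{PR23}
also implies Theorem~\ref{thm:main}. It uses an eviction rule based on a switching benchmark, randomized size
estimates and filters, several threads of a baseline algorithm, and an interval regret subroutine. A lighter
version with regret $\tilde O(n\sqrt T)$ is sketched there, but it still needs the randomized pruning and its
memory analysis. Our proof uses none of these components, and its space bound holds by construction.

\paragraph{Ideas taken from earlier work}
Random sampling into a pool and the hypothetical insertion of $e^*$ come from \cite{PZ23}; the words ``stay'' and
``actualized'' come from \cite{ACNS23}. Both papers measure losses relative to another algorithm in their
bootstrapping steps. The closest algorithm to ours is that of \cite{PR23}, which merges pools of polylogarithmic
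size on the same dyadic schedule, a schedule that goes back at least to \cite{BS80}. Stacking learners that each
remove part of the remaining error is the principle of boosting; see \cite{BHKL15} for an online version. Choosing
a dyadic scale at random is a familiar device in prediction \cite{Dru13}, and Lemma~\ref{lem:stay} is a double
counting argument in the style of the sampling lemma of \cite{GW01}.

\paragraph{Limited feedback}
Later work has focused on observing fewer losses. Braverman, Garg, Wang, Woodruff and Zhou \cite{BGWWZ26} build
on the eviction rule of \cite{PR23} to obtain interval regret bounds with two queries per day. The bandit
algorithms of \cite{BCC26,XWHGS26} use the learner of \cite{PR23} as a component.

\section{Preliminaries}\label{sec:prelim}

We use the model of \cite{PZ23,ACNS23}.

\paragraph{Query Model}
On day $t$ the algorithm names a set $E_t$ of experts, plays one of them, and then learns $\ell_t(e)$ for each
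$e\in E_t$.

\paragraph{Memory/Space Model}
Space is counted in words of $O(\log(nT))$ bits and includes the description of $E_t$. We round every observed
loss down to a multiple of $1/T$. This changes the regret by at most $1$, and a signed sum of $O(T)$ losses then
fits in one word.

\paragraph{Adversary Model}
The losses do not depend on the algorithm's random choices. We therefore fix them throughout, together with an
expert $e^*$ of minimum total loss.

\paragraph{Other Notation}
The notation $\tilde O$ suppresses powers of $\log(nT)$. We assume $T\ge n$, since otherwise every algorithm has
regret at most $T\le\sqrt{nT}$. By appending days with zero loss, which at most doubles $T$, we also assume
$T=2^{h-1}$ for an integer $h\ge2$. For $0\le i\le h-1$, the \emph{blocks of level $i$} are the intervals
$\{(j-1)2^i+1,\dots,j2^i\}\subseteq[T]$. Any two blocks are nested or disjoint. We set
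\[
M=\lceil\sqrt{nT}\rceil,\qquad\text{so that}\qquad n\le M,\quad\sqrt T\le M,\quad nT/M\le M .
\]

\begin{lemma}[Hoeffding's inequality \cite{Hoe63}]\label{lem:hoeffding}
Let $Y$ be a sum of $r$ independent random variables, each taking values in an interval of length $w$. For
$\lambda>0$, each of $\Pr[Y\ge\E Y+\lambda]$ and $\Pr[Y\le\E Y-\lambda]$ is at most $\exp(-2\lambda^2/(rw^2))$.
\end{lemma}

\section{Algorithm}\label{sec:algo}

\begin{algorithm}[ht]
\caption{$\knock(\A)$}\label{alg:knock}
\begin{algorithmic}[1]
\State $P\gets\emptyset$
\For{$t=1,\dots,T$}
  \State Draw $x_t\in[M]$ uniformly. If $x_t\le n$, add the candidate $(x_t,t)$ to $P$ with lead $0$
         \label{line:sample}
  \State Let $a_t$ be the expert chosen by $\A$
  \State Draw a level $i\in\{0,\dots,h-1\}$ and a position $j\in[h]$ uniformly \label{line:draw}
  \If{$P$ has a $j$th oldest candidate, and it arrived in the level $i$ block containing $t$}
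     \State Choose its expert as $b_t$
  \Else
     \State Choose $b_t=a_t$
  \EndIf
  \State Add $\ell_t(a_t)-\ell_t(e)$ to the lead of each candidate $(e,\cdot)\in P$ \label{line:update}
  \State Evict every candidate whose lead is negative \label{line:negative}
  \For{each block $I$ ending on day $t$, from smallest to largest} \Comment{Close $I$}
     \State Of the candidates in $P$ that arrived in $I$, evict all but the one with the largest lead
            \label{line:close}
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Algorithm Description}

Algorithm~\ref{alg:knock} simulates an algorithm $\A$, which chooses experts $a_1,\dots,a_T$, and makes its own
choices $b_1,\dots,b_T$. Its draws are independent of each other and of $\A$. It keeps a pool $P$ of
\emph{candidates}. A candidate $(e,t)$ is an expert $e$ with an arrival day $t$, and its \emph{lead} after day $s$
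is $\sum_{u=t}^s(\ell_u(a_u)-\ell_u(e))$.

We say that line~\ref{line:close} \emph{closes} the block $I$. Ties go to the oldest candidate. The candidate that
is kept is the \emph{winner} of $I$, and $v(I)\ge0$ is its lead at that moment. If no candidate from $I$ remains,
then $I$ has no winner and $v(I)=0$. Let
\[
V=\sum_{\text{blocks }I}v(I)\ \ge\ 0 .
\]

\subsection{Analysis of the tournament}

\begin{lemma}\label{lem:space}
The pool never contains more than $h$ candidates.
\end{lemma}

\begin{proof}
On day $t$, the binary expansion of $t-1<2^{h-1}$ partitions $[t-1]$ into at most $h-1$ blocks. These have been
closed, so each contributes at most one candidate. At most one more arrives on day $t$.
\end{proof}

The choices of $\A$ do not depend on the draws of Algorithm~\ref{alg:knock}. For the rest of this section we fix
$a_1,\dots,a_T$ and let $R$ be their regret. We will prove the following.

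\begin{theorem}\label{thm:layer}
Let $R'$ be the regret of $b_1,\dots,b_T$.
\begin{enumerate}
\item[(a)] With probability at least $1/2$, we have $V\ge R-2M$.
\item[(b)] With probability at least $1-2e^{-2h^2}$, we have $R'\le R-V/h^2+5hM$.
\end{enumerate}
\end{theorem}

\paragraph{Definition of stay-days}
The evolution of the pool is determined by $x=(x_1,\dots,x_T)$; the draws on line~\ref{line:draw} do not affect
it. Moreover, up to and including the closing of a block $J$, the candidates that arrived in $J$ are compared only
with each other. Hence
\begin{equation}\label{eq:local}
\text{the winner of a block $J$ is determined by $(x_u)_{u\in J}$.}
\end{equation}

\begin{definition}
Day $t$ is a \emph{stay-day} if $(e^*,t)$ is the winner of $[T]$ in the execution where $x_t$ is replaced by $e^*$
and every other $x_u$ is unchanged. It is \emph{actualized} if in addition $x_t=e^*$. Let $\Stay$ be the set of
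stay-days.
\end{definition}

\begin{lemma}\label{lem:stay}
$\E|\Stay|\le M$.
\end{lemma}

\begin{proof}
The event $t\in\Stay$ depends only on $(x_u)_{u\ne t}$, so $t$ is an actualized stay-day with probability
$\Pr[t\in\Stay]/M$. At most one stay-day is actualized, because $[T]$ has at most one winner. Therefore
$\sum_t\Pr[t\in\Stay]/M\le1$.
\end{proof}

Next we charge the regret of $\A$ to the stay-days and the winners.

\begin{lemma}\label{lem:cover}
For every $x$, we have $R\le|\Stay|+V$.
\end{lemma}

\begin{proof}
We may assume $R>0$. Let $G(s)=\sum_{u\le s}(\ell_u(a_u)-\ell_u(e^*))$, so that $G(0)=0$ and $G(T)=R$. Write $s_I$
for the last day of a block $I$. The real intervals
\[
\bigl[G(t)-1,\,G(t)\bigr)\quad\text{for }t\in\Stay,
\qquad\text{and}\qquad
\bigl[G(s_I)-v(I),\,G(s_I)\bigr)\quad\text{for blocks }I
\]
have total length $|\Stay|+V$. It suffices to show that they cover $[0,R)$.

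Let $y\in[0,R)$, and let $t\in[T]$ be the last day with $G(t-1)\le y$. Then
\begin{equation}\label{eq:ahead}
0<G(s)-y\le G(s)-G(t-1)\qquad\text{for all }t\le s\le T .
\end{equation}
If $t\in\Stay$, then taking $s=t$ gives $0<G(t)-y\le1$, so $y$ is covered.

Suppose $t\notin\Stay$. In the execution with $x_t$ replaced by $e^*$, the candidate $(e^*,t)$ is then evicted.
Its lead after day $s$ is $G(s)-G(t-1)$, which is positive by \eqref{eq:ahead}. So it is evicted when some block
$I$ is closed, in favor of a candidate $c$. Both halves of $I$ have already been closed, so $c$ is the winner of
the half $J$ that does not contain $t$.

By \eqref{eq:local}, $c$ also wins $J$ in the actual execution. Its leads are the same in both executions, so
they are nonnegative through day $s_I$, and its next comparison after $J$ is at $I$. Thus $c$ is in the pool when
$I$ is closed in the actual execution, and
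\[
v(I)\ \ge\ \text{lead of $c$ after day $s_I$}\ \ge\ G(s_I)-G(t-1)\ \ge\ G(s_I)-y\ >\ 0 .
\]
Again $y$ is covered.
\end{proof}

Finally, we show that the algorithm collects a share of $V$. Let $N$ be the total number of candidates, that is,
the number of days with $x_t\le n$.

\begin{lemma}\label{lem:collect}
For every $x$, we have $\E[R-R'\mid x]\ge V/h^2-N/h$.
\end{lemma}

\begin{proof}
For a candidate $c=(e,t)$ and a level $i$, let $D(c,i)$ be the set of days in the level $i$ block containing $t$
on which $c$ is in the pool at line~\ref{line:draw}. This is an interval starting at $t$. Let
\[
g(c,i)=\sum_{u\in D(c,i)}\bigl(\ell_u(a_u)-\ell_u(e)\bigr)
\]
be the lead of $c$ after its last day. By Lemma~\ref{lem:space}, on each day $u\in D(c,i)$ the algorithm draws
level $i$ and the position of $c$ with probability $1/h^2$, and in that case $b_u=e$. Every draw that does not
arise in this way gives $b_u=a_u$. Since $R-R'=\sum_u(\ell_u(a_u)-\ell_u(b_u))$, it follows that
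\[
\E[R-R'\mid x]=\frac1{h^2}\sum_{c,i}g(c,i).
\]
If $c$ wins its level $i$ block $I$, then $g(c,i)=v(I)$. These terms sum to $V$. Every other term is at least
$-1$, because a candidate in the pool starts each day with a nonnegative lead. There are $hN$ terms in all, so the
sum is at least $V-hN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layer}]
By Lemma~\ref{lem:stay} and Markov's inequality, $|\Stay|\le2M$ with probability at least $1/2$. Together with
Lemma~\ref{lem:cover}, this gives (a).

For (b), note that $N$ is a sum of $T$ independent indicators with $\E N=nT/M\le M$. Also, given $x$, the
difference $R-R'$ is a sum of $T$ independent variables in $[-1,1]$. Apply Lemma~\ref{lem:hoeffding} to both sums
with $\lambda=2hM\ge2h\sqrt T$, and use Lemma~\ref{lem:collect}. Except with probability $2e^{-2h^2}$, we get
$N\le M+2hM\le3hM$ and
\[
R-R'\ \ge\ V/h^2-N/h-2hM\ \ge\ V/h^2-5hM. \qedhere
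\]
\end{proof}

\section{Bootstrapping}\label{sec:bootstrap}

Let $\A_0$ be the algorithm that always chooses expert $1$. Set $K=4h^3$, and for $1\le k\le K$ let
$\A_k=\knock(\A_{k-1})$, using fresh randomness in each of the $K$ \emph{layers}. Let $R_k$ be the regret of
$\A_k$, and let $V_k$ be the value of $V$ in layer $k$.

\begin{lemma}\label{lem:bootstrap}
With probability at least $1-2Ke^{-2h^2}-e^{-K/8}$, we have $R_K\le1+2M+5hMK$.
\end{lemma}

\begin{proof}
Call layer $k$ \emph{lucky} if $V_k\ge R_{k-1}-2M$. By Theorem~\ref{thm:layer}(a), this has probability at least
$1/2$ given any outcome of the earlier layers. The number of lucky layers therefore stochastically dominates the
number of heads in $K$ fair coin flips. By Lemma~\ref{lem:hoeffding}, it is at least $K/4=h^3$ except with
probability $e^{-K/8}$. Except with probability $2Ke^{-2h^2}$, the inequality of Theorem~\ref{thm:layer}(b) holds
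in every layer. Assume that both events occur.

Let $X_k=\max\{R_k-2M-5hMk,\ 0\}$. The inequality of Theorem~\ref{thm:layer}(b) gives
\[
X_k\le\max\{X_{k-1}-V_k/h^2,\ 0\}.
\]
Since $V_k\ge0$, we have $X_k\le X_{k-1}$ in every layer. In a lucky layer $V_k\ge X_{k-1}$, and so
$X_k\le(1-1/h^2)X_{k-1}$. As $X_0\le T<2^h$, we conclude that
$X_K\le T(1-1/h^2)^{h^3}\le Te^{-h}<1$.
\end{proof}

\section{Putting Everything Together}\label{sec:together}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:strong}]
We run $\A_0,\dots,\A_K$ together and play the choice of $\A_K$. On day $t$, every layer first executes
line~\ref{line:sample}. We let $E_t$ consist of expert $1$ and the experts in the $K$ pools. The layers then make
their choices in order. By induction each choice lies in $E_t$, so all losses needed on line~\ref{line:update} are
revealed.

By Lemma~\ref{lem:space}, a layer stores at most $h$ candidates with their leads, along with its current choice.
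The total space is $O(Kh)=O(\log^4T)$ words. By Lemma~\ref{lem:bootstrap}, the regret is
$O(h^4M)=O(\sqrt{nT}\log^4T)$, except with probability
\[
8h^3e^{-2h^2}+e^{-h^3/2}=T^{-\Omega(\log T)}.
\]
This proves Theorem~\ref{thm:strong}. Theorem~\ref{thm:main} follows, since for every $\delta\in(0,1)$ we have
$\log^4T=\tilde O(n^\delta)$ and $\sqrt{nT}\le n^2T^{\frac1{1+\delta}}$.
\end{proof}

\begin{remark}
The grouping trick of \cite{PR23} turns Theorem~\ref{thm:strong} into their full tradeoff. Recall that MWU over
$m$ experts uses $O(m)$ words and has regret $O(\sqrt{T\log(mT)})$ with probability $1-1/\mathrm{poly}(T)$, by
\cite{AHK12} and Lemma~\ref{lem:hoeffding}. Split the experts into $m\le n$ groups of size at most
$\lceil n/m\rceil$, run our algorithm on each group, and run MWU over the $m$ outputs. This gives regret
$\tilde O(\sqrt{nT/m})$ in $O(m\log^4T)$ words, which matches the lower bound of \cite{SWXZ22} up to logarithmic
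factors.
\end{remark}

\end{document}
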